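\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Chromatic Euler Characteristics of Mapping Class Groups, $\Out(F_r)$ and $\SL_m(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

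\begin{abstract}
We compute the chromatic Euler characteristics of Heuts and Patchkoria, at every prime $p$ and every height $n$, for the mapping class groups of closed surfaces and for the outer automorphism groups of free groups. For $\SL_m(\Z)$ we reduce them to counts of submodules of finite modules. We deduce that the largest $m$ for which the invariant is non-zero is $4^n+2^n$ if $p=2$, is $3^n+1$ if $p=3$, and is $2$ otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a virtually torsion-free group with a finite classifying space for proper actions. Then $\Gamma$ has finitely many conjugacy classes of finite subgroups. The centralizer of each of them has a rational (orbifold) Euler characteristic, which we denote by $\chi$.

Throughout, $\Lambda=\prod_p\Z_p^{n_p}$ is a profinite abelian group whose exponents $n_p$ are bounded. Homomorphisms from $\Lambda$ and actions of $\Lambda$ are continuous, so they factor through finite quotients. We study the rational number
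\begin{equation}\label{eq:def}
\chi_\Lambda(\Gamma)=\sum_{[\phi]\in\Hom(\Lambda,\Gamma)/\Gamma}\chi\bigl(C_\Gamma(\phi)\bigr),
\end{equation}
where $\Gamma$ acts by conjugation and $C_\Gamma(\phi)$ is the centralizer of the image of $\phi$.

For $\Lambda=\hat\Z$ this is the alternating sum of the Betti numbers of $\Gamma$ \cite{BrownComplete}. For $\Lambda=\hat\Z^n$ it is the orbifold Euler characteristic of the $n$-fold inertia of $B\Gamma$, as considered for finite group actions in \cite{BF,Tamanoi}. For $\Lambda=\hat\Z\times\Z_p^n$ it is the Euler characteristic of $B\Gamma$ in Morava $K$-theory \cite{HKR,LPS}. Our main case is $\Lambda=\Z_p^n$. Heuts and Patchkoria construct an orbifold Euler characteristic $\chi^{E_n}(\Gamma)$ from Morava $E$-theory at the prime $p$ and height $n$. They prove \cite[Thm.~1.1]{HP} that
$$\chi^{E_n}(\Gamma)=\chi_{\Z_p^n}(\Gamma),$$
and that this number is $p$-integral for $n\geq1$.

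They compute it at all heights for the mapping class groups of surfaces with one marked point, where every finite subgroup is cyclic. For the mapping class group $\Gamma_g$ of a closed surface they obtain a general formula at height one. At greater heights they treat genera close to the prime, such as $(p-1)/2$ and $(p-1)(p-2)/2$. They also compute the invariant of $\SL_{p-1}(\Z)$ for $p\geq5$ and of $\Sp_{p-1}(\Z)$ for $p\geq 3$, and they leave open the general special linear and symplectic groups.

Our results hold for every $\Lambda$, hence at every prime and height.
\begin{enumerate}
\item Theorem \ref{thm:mcg} and Corollary \ref{cor:mcg}: For all $g\geq2$, the number $\chi_\Lambda(\Gamma_g)$ is given by a closed formula in Bernoulli numbers. For $\chi^{E_n}(\Gamma_g)$ this is an explicit finite sum over partitions.
\item Corollary \ref{cor:asymptotic}: For fixed $\Lambda$ and $g\to\infty$ we have
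$$\chi_\Lambda(\Gamma_g)\sim\frac{B_{2g}}{2g(2g-2)}.$$
\item Theorem \ref{thm:out}: For the free groups $F_r$, $r\geq2$, the numbers $\chi_\Lambda(\Out F_r)$ are given by an explicit generating function.
\item Theorem \ref{thm:sl} and Corollary \ref{cor:sl}: The number $\chi_\Lambda(\SL_m(\Z))$ is a weighted count of submodules of explicit finite modules. The largest $m$ for which it is non-zero is
$$|\Lambda/4\Lambda|+|\Lambda/6\Lambda|.$$
\end{enumerate}
For $\Lambda=\hat\Z$, the results (1) and (2) are due to Harer and Zagier \cite{HZ}, (3) is due to Borinsky and Vogtmann \cite{BV}, and the vanishing of the Euler characteristic in rank above $10$ is due to Horozov \cite{Horozov}. Our proofs extend their methods from a single automorphism to commuting families of automorphisms.

The question of \cite{HP} on arithmetic groups is answered only in part. Item (4) determines $\chi^{E_n}(\SL_m(\Z))$ completely for $p\geq5$. For $p=2,3$ it gives a finite formula, but we evaluate the submodule counts only in special cases. Among the symplectic groups we treat only $\Sp_4(\Z)$.

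In \S\ref{sec:prelim} we collect the counting lemmas used later. The mapping class groups are treated in \S\ref{sec:mcg}, the groups $\Out F_r$ in \S\ref{sec:out}, and the special linear groups in \S\ref{sec:sl}. These three sections are independent of one another. Numerical values are given in \S\ref{sec:examples}.

\section{Counting objects with an action of $\Lambda$}\label{sec:prelim}

\subsection{Open subgroups}

The letters $L,L'$ always denote open subgroups of $\Lambda$. There are finitely many of each index, and each of them is isomorphic to $\Lambda$. For a finite abelian group $A$, let $N_A$ be the number of $L$ with $\Lambda/L\cong A$, and put
$$\chi(\Gamma;A)=\sum_{[\iota:A\hookrightarrow\Gamma]}\chi\bigl(C_\Gamma(\iota)\bigr),$$
the sum being over conjugacy classes of injective homomorphisms. Sorting the terms of \eqref{eq:def} by their kernels gives
\begin{equation}\label{eq:kernel}
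\chi_\Lambda(\Gamma)=\sum_L\chi(\Gamma;\Lambda/L)=\sum_AN_A\,\chi(\Gamma;A).
\end{equation}

Let $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell>0)$ be a partition, possibly empty. Put $\lambda_{\ell+1}=0$ and $\sigma_i=\lambda_1+\dots+\lambda_i$. An abelian $p$-group $A$ has \emph{type} $\lambda$ if it has exponent $p^\ell$ and $|A[p^i]|=p^{\sigma_i}$ for $i\leq\ell$. If $\Lambda=\Z_p^n$ and $t=p^n$, then $N_A$ equals
\begin{equation}\label{eq:N}
N_\lambda(t)=\frac{t^{|\lambda|-\lambda_1}\prod_{i=0}^{\lambda_1-1}(t-p^i)}{p^{\lambda_1^2+\dots+\lambda_\ell^2}\prod_{i=1}^\ell\prod_{k=1}^{\lambda_i-\lambda_{i+1}}(1-p^{-k})}.
\end{equation}
Indeed, the numerator counts the surjections $\Z_p^n\to A$, and the denominator is $|\Aut A|$ \cite[Ch.~II, (1.6)]{Macdonald}. So $\chi^{E_n}(\Gamma)$ is a polynomial in $t=p^n$. For finite groups this exponential dependence on $n$ is well known; see \cite{HKR}, and \cite[\S3]{BR} for its form as an eigenvalue decomposition of the inertia operator.

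\subsection{M\"obius inversion}

Let $\mu$ be the M\"obius function on finite abelian groups \cite{Hall}. For $A\neq0$ it satisfies
$$\sum_{A'\leq A}\mu(A')=\sum_{A'\leq A}\mu(A/A')=0.$$
It is multiplicative over primary components. It equals $(-1)^jp^{j(j-1)/2}$ on $(\Z/p)^j$ and vanishes on all other $p$-groups. Hence
$$\mu_\Lambda(d)=\sum_{[\Lambda:L]=d}\mu(\Lambda/L)$$
is a multiplicative function of $d$. In terms of Gaussian binomial coefficients,
\begin{equation}\label{eq:mu}
\mu_\Lambda(p^j)=(-1)^jp^{j(j-1)/2}\binom{n_p}{j}_{\!p}.
\end{equation}

\begin{lem}\label{lem:inversion}
Let $f_L$ be formal power series over $\Q$ which tend to zero as $[\Lambda:L]\to\infty$. If $g_L=\sum_{L'\leq L}f_{L'}/[L:L']$ for all $L$, then
$$f_L=\sum_{L'\leq L}\frac{\mu(L/L')}{[L:L']}\,g_{L'}.$$
\end{lem}
\begin{proof}
The coefficient of $f_{L''}$ on the right is $[L:L'']^{-1}\sum_{L''\leq L'\leq L}\mu(L/L')$. This vanishes unless $L''=L$.
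\end{proof}

\subsection{The exponential formula}

Consider a class of finite combinatorial objects, called connected, together with their finite disjoint unions. An \emph{$L$-object} is such a union with an action of $L$. Sums over $L$-objects run over isomorphism classes, and $\Aut$ then means equivariant automorphisms. Let $w$ be a weight on $\Lambda$-objects with values in a ring of formal power series over $\Q$. We assume that $w$ is multiplicative under disjoint union and that the sums below converge. The next lemma is a standard variant of the formulas for symmetric products in \cite{BF,Tamanoi}.

\begin{lem}\label{lem:exp}
With $X$ running over all $\Lambda$-objects and $Y$ over the connected $L$-objects,
$$\sum_X\frac{w(X)}{|\Aut X|}=\exp\Bigl(\sum_L\frac1{[\Lambda:L]}\sum_Y\frac{w(\Ind_L^\Lambda Y)}{|\Aut Y|}\Bigr).$$
\end{lem}
\begin{proof}
Call $X$ transitive if $\Lambda$ is transitive on its components. Every $X$ is uniquely a union of transitive objects. So the left side is the exponential of the corresponding sum over transitive objects.

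Since $\Lambda$ is abelian, the components of a transitive $X$ have a common stabilizer $L$, and there are $[\Lambda:L]$ of them. Induction identifies the groupoid of connected $L$-objects with the groupoid of such $X$ equipped with a chosen component. This gives the factor $1/[\Lambda:L]$.
\end{proof}

\subsection{Fixed loci}

\begin{lem}\label{lem:cells}
Let $\Gamma$ act properly and cocompactly on a polyhedral complex $X$, by affine maps on the cells. Suppose that every finite subgroup has contractible fixed set. Then
$$\chi_\Lambda(\Gamma)=\sum_{[\sigma]}\frac1{|\Gamma_\sigma|}\sum_{\phi\in\Hom(\Lambda,\Gamma_\sigma)}(-1)^{\dim\sigma^\phi},$$
where $\sigma$ runs over the orbits of open cells and $\Gamma_\sigma$ is the stabilizer.
\end{lem}
\begin{proof}
The fixed set $X^\phi$ is the union of the open cells $\sigma^\phi$, for those $\sigma$ which $\phi$ preserves. The number $\chi(C_\Gamma(\phi))$ is the sum over the orbits of these cells of $(-1)^{\dim\sigma^\phi}$, divided by the order of the stabilizer \cite[IX.7.3]{BrownBook}. Therefore both sides equal the sum of $(-1)^{\dim\sigma^\phi}/|\Gamma_\sigma\cap C_\Gamma(\phi)|$ over the $\Gamma$-orbits of pairs $(\sigma,\phi)$.
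\end{proof}

For a separated Deligne--Mumford stack $\XX$ of finite type over $\mathbb C$, let $\chi(\XX)$ be the integral of $1/|\Aut x|$ over the coarse space with respect to the Euler characteristic. It is additive over strata. If all fibres of $\YY\to\XX$ are finite groupoids of the same mass $\sum_y1/|\Aut y|=d$, then $\chi(\YY)=d\,\chi(\XX)$.

Let $\XX(A)$ be the stack of pairs $(x,\iota:A\hookrightarrow\Aut x)$. A choice of generators of $A$ makes it an open and closed substack of an iterated inertia stack of $\XX$.

\begin{lem}\label{lem:stack}
Suppose that $\XX$ is analytically $[X/\Gamma]$, where $X$ is a complex manifold on which every finite subgroup of $\Gamma$ has contractible fixed set. Then $\chi(\Gamma;A)=\chi(\XX(A))$.
\end{lem}
\begin{proof}
We have $\XX(A)=\bigsqcup_{[\iota]}[X^\iota/C_\Gamma(\iota)]$. Let $C'\leq C_\Gamma(\iota)$ be torsion-free of finite index. Then $X^\iota/C'$ is a classifying space for $C'$. It is also a finite \'etale cover of $[X^\iota/C_\Gamma(\iota)]$ of degree equal to the index. Dividing its Euler characteristic by this index gives the claim.
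\end{proof}

\section{Mapping class groups}\label{sec:mcg}

We use the theorem of Harer and Zagier \cite{HZ}: for $2\gamma-2+s>0$, the stack of smooth curves of genus $\gamma$ with $s$ ordered points has Euler characteristic
\begin{equation}\label{eq:HZ}
\chi_{\gamma,s}=\chi(\mc M_{\gamma,s})=(-1)^s\,\frac{(2\gamma+s-3)!\,(2\gamma-1)}{(2\gamma)!}\,B_{2\gamma}.
\end{equation}
All sums over $(\gamma,s)$ are taken over this range.

\subsection{Abelian covers}

Let $A$ be a finite abelian group, and write $o(b)$ for the order of $b\in A$. Put
$$S_{\gamma,s}(A)=\{(a,b)\in A^{2\gamma}\times(A\setminus0)^s:\ b_1+\dots+b_s=0\}$$
and
$$\delta(a,b)=2\gamma-2+\sum_{i=1}^s\Bigl(1-\frac1{o(b_i)}\Bigr).$$
For a rational number $k>0$ define the finite sum
$$h_A(k)=\frac1{|A|}\sum_{\gamma,s}\frac{\chi_{\gamma,s}}{s!}\,\#\{(a,b)\in S_{\gamma,s}(A):\ |A|\,\delta(a,b)=k\}.$$

\begin{lem}\label{lem:support}
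If $h_A(k)\neq0$, then $k$ is an even integer and $|A|\leq42k$.
\end{lem}
\begin{proof}
An element $(a,b)$ is the monodromy of a branched $A$-cover, possibly disconnected, of a surface of genus $\gamma$. By the Riemann--Hurwitz formula this closed oriented surface has Euler characteristic $-|A|\delta(a,b)$, which is therefore even. The bound is Hurwitz's inequality: $\delta\geq1/42$ whenever $\delta>0$.
\end{proof}

\begin{prop}\label{prop:covers}
For $g\geq2$,
$$\chi(\Gamma_g;A)=\sum_{A'\leq A}\frac{\mu(A/A')}{[A:A']}\,h_{A'}\Bigl(\frac{2g-2}{[A:A']}\Bigr).$$
\end{prop}
\begin{proof}
We have $\mc M_g=[\mc T_g/\Gamma_g]$, where $\mc T_g$ is Teichm\"uller space. The fixed set of a finite subgroup is non-empty \cite{Kerckhoff}. It is the Teichm\"uller space of the quotient orbifold, hence contractible. So $\chi(\Gamma_g;A)=\chi(\mc M_g(A))$ by Lemma \ref{lem:stack}.

Split $\mc M_g(A)$ according to the genus $\gamma$ of the quotient curve and the number $s$ of branch points. Since $g\geq2$, we have $2\gamma-2+s>0$. Ordering the branch points gives a cover of degree $s!$, which maps to $\mc M_{\gamma,s}$. The fibre over a pointed curve is the groupoid of connected $A$-covers of genus $g$ branched exactly at the marked points.

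Such a cover has automorphism group $A$. It is classified by its monodromy, a surjection onto $A$ from the first homology of the punctured curve. Hence
\begin{equation}\label{eq:connected}
\chi(\Gamma_g;A)=\frac1{|A|}\sum_{\gamma,s}\frac{\chi_{\gamma,s}}{s!}\,
\#\left\{(a,b)\in S_{\gamma,s}(A):\begin{array}{l}(a,b)\text{ generates }A,\\ |A|\,\delta(a,b)=2g-2\end{array}\right\}.
\end{equation}
The value $\delta(a,b)$ does not depend on the ambient group. M\"obius inversion over the subgroup generated by $(a,b)$ turns the last count into
$$\sum_{A'\leq A}\mu(A/A')\,\#\Bigl\{(a,b)\in S_{\gamma,s}(A'):\ |A'|\,\delta(a,b)=\frac{2g-2}{[A:A']}\Bigr\}.$$
Since $|A|=[A:A']\,|A'|$, the formula follows.
\end{proof}

\subsection{Summation over branch points}

For an integer $N\geq1$ and a polynomial $w\in1+u\Z[u]$, define the Laurent series
$$\mc H_N(w)=\Bigl(\frac{w^2}{2N^2u^{2N}}-\frac1{12}\Bigr)\log w+\sum_{\gamma\geq2}\frac{B_{2\gamma}}{2\gamma(2\gamma-2)}\Bigl(\frac{Nu^N}{w}\Bigr)^{2\gamma-2}.$$
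For a character $\xi\in\hat A=\Hom(A,\mathbb C^\times)$ put
$$w_\xi=\sum_{b\in A}\xi(b)\,u^{|A|-|A|/o(b)}.$$
Its coefficients are Galois invariant algebraic integers, so $w_\xi\in1+u\Z[u]$. We write $[u^k]$ for the coefficient of $u^k$.

\begin{lem}\label{lem:series}
For every integer $k\geq1$ we have $h_A(k)=[u^k]\sum_{\xi\in\hat A}\mc H_{|A|}(w_\xi)$.
\end{lem}
\begin{proof}
Put $v=|A|u^{|A|}$. Orthogonality of characters detects the condition $\sum b_i=0$, and gives
$$\frac1{|A|}\sum_{(a,b)\in S_{\gamma,s}(A)}u^{|A|\delta(a,b)}=\sum_{\xi\in\hat A}v^{2\gamma-2}(w_\xi-1)^s.$$
Writing $w=1+\beta$, we obtain from \eqref{eq:HZ} that
$$\sum_s\frac{\chi_{\gamma,s}}{s!}\beta^s=
\begin{cases}
\frac12w^2\log w-\frac12\beta-\frac34\beta^2&\text{if }\gamma=0,\\[2pt]
-\frac1{12}\log w&\text{if }\gamma=1,\\[2pt]
\frac{B_{2\gamma}}{2\gamma(2\gamma-2)}\,w^{2-2\gamma}&\text{if }\gamma\geq2.
\end{cases}$$
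The last two cases are the logarithmic and binomial series. In the first case both sides vanish to order three at $\beta=0$ and have third derivative $1/w$.

Now multiply by $v^{2\gamma-2}$ and sum over $\gamma$. The result is $\mc H_{|A|}(w)-v^{-2}(\frac12\beta+\frac34\beta^2)$. For $w=w_\xi$ we have $\deg\beta<|A|$, so the second term contains only negative powers of $u$.
\end{proof}

\subsection{The formula at all heights}

\begin{thm}\label{thm:mcg}
For every $\Lambda$ and every $g\geq2$,
$$\chi_\Lambda(\Gamma_g)=\sum_{d\mid g-1}\frac{\mu_\Lambda(d)}d\sum_AN_A\sum_{\xi\in\hat A}[u^{(2g-2)/d}]\,\mc H_{|A|}(w_\xi).$$
Here $A$ runs over the isomorphism classes of abelian groups of order at most $84(g-1)/d$.
\end{thm}
\begin{proof}
Insert Proposition \ref{prop:covers} into \eqref{eq:kernel}. The subgroups of $\Lambda/L$ are the groups $L'/L$ with $L\leq L'\leq\Lambda$. Therefore
$$\chi_\Lambda(\Gamma_g)=\sum_{L'}\frac{\mu(\Lambda/L')}{[\Lambda:L']}\sum_{L\leq L'}h_{L'/L}\Bigl(\frac{2g-2}{[\Lambda:L']}\Bigr).$$
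By Lemma \ref{lem:support}, a term vanishes unless $d=[\Lambda:L']$ divides $g-1$ and $[L':L]\leq84(g-1)/d$. In particular the double sum is finite, which justifies the rearrangement. Since $L'\cong\Lambda$, the inner sum equals $\sum_AN_Ah_A((2g-2)/d)$, and so depends only on $d$. Now apply Lemma \ref{lem:series}.
\end{proof}

For $p$-groups the sum over characters can be carried out. Let $\lambda$ be a partition of length $\ell$, and put $N=p^{|\lambda|}$. Set $z_k=u^{N-N/p^k}$ for $0\leq k\leq\ell$ and $z_{\ell+1}=0$. For $0\leq i\leq\ell$ define
$$w_{\lambda,i}=\sum_{k=0}^ip^{\sigma_k}(z_k-z_{k+1}),\qquad
\nu_{\lambda,i}=\begin{cases}N(p^{-\sigma_i}-p^{-\sigma_{i+1}})&\text{if }i<\ell,\\ 1&\text{if }i=\ell.\end{cases}$$

\begin{cor}\label{cor:mcg}
For every prime $p$, height $n\geq0$ and genus $g\geq2$,
\begin{multline*}
\chi^{E_n}(\Gamma_g)=\sum_{p^j\mid g-1}(-1)^jp^{j(j-3)/2}\binom nj_{\!p}\\
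\times\sum_\lambda N_\lambda(p^n)\sum_{i=0}^{\ell(\lambda)}\nu_{\lambda,i}\,[u^{(2g-2)/p^j}]\,\mc H_{p^{|\lambda|}}(w_{\lambda,i}),
\end{multline*}
where $\lambda$ runs over the partitions with $p^{|\lambda|+j}\leq84(g-1)$.
\end{cor}
\begin{proof}
Let $A$ have type $\lambda$. For $\xi\in\hat A$, let $i\leq\ell$ be maximal such that $\xi$ is trivial on $A[p^i]$. There are $\nu_{\lambda,i}$ characters with a given value of $i$. The sum of $\xi$ over $A[p^k]$ is $p^{\sigma_k}$ for $k\leq i$ and is zero for $i<k\leq\ell$. Hence $w_\xi=w_{\lambda,i}$. Now substitute \eqref{eq:N} and \eqref{eq:mu} into the theorem.
\end{proof}

\begin{cor}\label{cor:asymptotic}
For fixed $\Lambda$ there is a constant $C$ such that
$$\chi_\Lambda(\Gamma_g)=\frac{B_{2g}}{2g(2g-2)}+O(C^g\,g!).$$
In particular $\chi_\Lambda(\Gamma_g)/\chi(\Gamma_g)\to1$ as $g\to\infty$.
\end{cor}
\begin{proof}
The main term comes from $L=\Lambda$ in \eqref{eq:kernel}. The other non-zero terms have $2\leq|A|\leq84(g-1)$, where $A=\Lambda/L$. Their number is bounded by a polynomial in $g$, because $\Lambda$ is topologically finitely generated.

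For such $A$, the equation $|A|\delta=2g-2$ in \eqref{eq:connected} forces
$$2\gamma\leq g+1,\qquad 2\gamma+s\leq4+\frac{4(g-1)}{|A|}\leq2g+2.$$
Thus $|S_{\gamma,s}(A)|\leq|A|^{2\gamma+s}\leq|A|^4\,16^g$. Moreover $|(2\gamma-1)B_{2\gamma}|\leq(2\gamma)!$, so \eqref{eq:HZ} gives $|\chi_{\gamma,s}|/s!\leq2^{2\gamma+s}(2\gamma)!$. This proves the estimate. The last claim follows from $|B_{2g}|\sim2(2g)!/(2\pi)^{2g}$.
\end{proof}

\section{Outer automorphism groups of free groups}\label{sec:out}

\subsection{Forested graphs}

Graphs are finite, and all their vertices have valence at least three. Automorphisms act on half-edges, so they may reverse edges. A \emph{forested graph} $(G,\Phi)$ is a graph $G$ with a set $\Phi$ of edges containing no cycle.

For $r\geq2$, the group $\Out F_r$ acts properly and cocompactly on the spine of Outer space \cite{CV}, and finite subgroups have contractible fixed sets \cite{KV}. The spine is a cube complex. Its orbits of cubes correspond to the connected forested graphs of rank $r$. The cube of $(G,\Phi)$ is $[0,1]^\Phi$, and its stabilizer $\Aut(G,\Phi)$ acts by permuting coordinates; see \cite{BV}. Lemma \ref{lem:cells} therefore gives
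\begin{equation}\label{eq:forested}
\chi_\Lambda(\Out F_r)=\sum_{(G,\Phi)}\frac{(-1)^{|\Phi/\Lambda|}}{|\Aut(G,\Phi)|},
\end{equation}
where now $(G,\Phi)$ runs over the connected forested graphs of rank $r$ with an action of $\Lambda$.

\subsection{The generating function of trees}

By a \emph{tree} we mean a finite tree with at least one vertex, to which unpaired half-edges called \emph{leaves} are attached so that every vertex has valence at least three. Leaves do not count as edges.

Introduce a variable $x_L$ for each open subgroup $L$. The weight of an $L$-tree $T$ is
$$w(T)=(-1)^{\#\{\text{orbits of edges}\}}\prod_Ox_{L_O},$$
where $O$ runs over the orbits of leaves and $L_O$ is the stabilizer of a leaf in $O$. This weight is unchanged by induction. Let $V_L$ be the sum of $w(T)/|\Aut T|$ over all $L$-trees.

\begin{prop}\label{prop:trees}
We have
$$V_L=x_L+\frac{x_L^2}2-\frac12\sum_{[L:L']=2}x_{L'}-(1+x_L)\sum_{L'\leq L}\frac{\mu(L/L')}{[L:L']}\log(1+x_{L'}).$$
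\end{prop}
\begin{proof}
Let $R_L$ be the analogous sum over rooted $L$-trees. Here the root is a distinguished $L$-fixed leaf which does not contribute to the weight. A \emph{branch} at a vertex is either a leaf, or an edge followed by a rooted tree. So branches with an action of $L$ have generating function $y_L=x_L-R_L$.

By Lemma \ref{lem:exp}, finite collections of branches with an action of $L$ have generating function
$$E_L=\exp\Bigl(\sum_{L'\leq L}\frac{y_{L'}}{[L:L']}\Bigr).$$
Write $\sum'$ for a sum over the subgroups $L'$ of index two in $L$. The collections of zero, one and two branches contribute $1$, $y_L$ and $\frac12y_L^2+\frac12\sum'y_{L'}$ respectively.

A rooted tree is the same as a collection of at least two branches. Hence $R_L=E_L-1-y_L$, that is, $E_L=1+x_L$. Lemma \ref{lem:inversion} gives
\begin{equation}\label{eq:y}
y_L=\sum_{L'\leq L}\frac{\mu(L/L')}{[L:L']}\log(1+x_{L'}).
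\end{equation}

To remove the root we use the dissymmetry argument for trees \cite[\S4.1]{BLL}. The fixed set of $L$ in the barycentric subdivision of $T$, without its leaves, is a non-empty tree. Its Euler characteristic gives
$$\#\{\text{fixed vertices}\}+\#\{\text{invariant edges}\}-\#\{\text{fixed oriented edges}\}=1.$$
Multiply by $w(T)/|\Aut T|$ and sum over $T$. A tree with a chosen vertex is a collection of at least three branches. A tree with a chosen edge is an unordered pair of rooted trees, and orienting the edge orders the pair. The chosen edge contributes a sign. Therefore
$$V_L=\Bigl(R_L-\tfrac12y_L^2-\tfrac12{\sum}'y_{L'}\Bigr)-\Bigl(\tfrac12R_L^2+\tfrac12{\sum}'R_{L'}\Bigr)+R_L^2.$$
Substituting $R=x-y$ turns this into $x_L+\frac12x_L^2-\frac12\sum'x_{L'}-(1+x_L)y_L$. Now use \eqref{eq:y}.
\end{proof}

\subsection{Gluing the leaves}

Let $e_L$ be the number of elements of order two in $\Lambda/L$. Define a linear functional on polynomials in the $x_L$ by
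$$\Bigl\langle\prod_Lx_L^{a_L}\Bigr\rangle=\prod_L\ \sum_{0\leq2k\leq a_L}\frac{a_L!}{k!\,(a_L-2k)!}\Bigl(\frac{[\Lambda:L]}2\Bigr)^ke_L^{\,a_L-2k},$$
with $0^0=1$. Equivalently, the $x_L$ are independent Gaussian variables with mean $e_L$ and variance $[\Lambda:L]$.

Let $\widetilde V_L$ be obtained from $V_L$ by replacing every $x_{L'}$ with $u^{[\Lambda:L']}x_{L'}$, and put
$$Z(u)=\Bigl\langle\exp\Bigl(\sum_L\frac{\widetilde V_L}{[\Lambda:L]\,u^{2[\Lambda:L]}}\Bigr)\Bigr\rangle.$$
A tree has at least three leaves. So the exponent is a power series in $u$ without constant term, whose coefficients are polynomials in the $x_L$. Thus $Z\in1+u\Q[[u]]$ is well defined.

\begin{thm}\label{thm:out}
For every $\Lambda$ and every $r\geq2$,
$$\chi_\Lambda(\Out F_r)=\sum_{d\mid r-1}\frac{\mu_\Lambda(d)}d\,[u^{(2r-2)/d}]\log Z(u).$$
\end{thm}
\begin{proof}
Cut the edges outside $\Phi$ at their midpoints. This identifies a forested $\Lambda$-graph, possibly disconnected, with a union of trees on which $\Lambda$ acts, together with an equivariant fixed-point-free involution of the leaves. Moreover
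$$-2\chi(G)=\#\{\text{leaves}\}-2\,\#\{\text{trees}\}.$$
Such an involution either preserves an orbit $\Lambda/L$, in one of $e_L$ ways, or exchanges it with another copy of $\Lambda/L$, in one of $[\Lambda:L]$ ways. So the number of involutions is the value of $\langle\ \rangle$ on the monomial of the leaves. By Lemma \ref{lem:exp} for trees,
$$Z(u)=\sum_{(G,\Phi)}\frac{(-1)^{|\Phi/\Lambda|}}{|\Aut(G,\Phi)|}\,u^{-2\chi(G)},$$
the sum being over all forested $\Lambda$-graphs. In particular $Z$ is an even series.

Put $f(u)=\sum_{r\geq2}\chi_\Lambda(\Out F_r)u^{2r-2}$. Apply Lemma \ref{lem:exp} to connected forested graphs, and use \eqref{eq:forested} for each $L\cong\Lambda$. This gives
$$\log Z(u)=\sum_L\frac{f(u^{[\Lambda:L]})}{[\Lambda:L]}.$$
Again because $L\cong\Lambda$, Lemma \ref{lem:inversion} applies to $f_L=f(u^{[\Lambda:L]})$ and $g_L=\log Z(u^{[\Lambda:L]})$. We get $f(u)=\sum_d\frac{\mu_\Lambda(d)}d\log Z(u^d)$, which is the claim.
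\end{proof}

\section{Special linear groups}\label{sec:sl}

\subsection{Lattices and their split hulls}

Conjugacy classes of homomorphisms $\Lambda\to\GL_m(\Z)$ are isomorphism classes of $\Lambda$-lattices $M$ of rank $m$, and the centralizer is $\Aut M$. Suppose that the character $\det M$ is trivial. If $\Aut M\subset\SL_m(\Z)$, the class splits into two classes under $\SL_m(\Z)$. Otherwise it does not split, and the centralizer is replaced by a subgroup of index two. In both cases the class contributes $2\chi(\Aut M)$. So for $m\geq1$,
\begin{equation}\label{eq:lattices}
\chi_\Lambda(\SL_m(\Z))=2\sum_{\operatorname{rk}M=m,\ \det M=1}\chi(\Aut M).
\end{equation}

Let $\Psi$ be a set of representatives for the Galois orbits of characters of $\Lambda$. For $\psi\in\Psi$, let $\mc O_\psi=\Z[\psi(\Lambda)]$; this is the ring of integers of a cyclotomic field. A \emph{split lattice} is a $\Lambda$-lattice $P=\bigoplus_\psi P_\psi$ in which $P_\psi$ is a projective $\mc O_\psi$-module, with $\Lambda$ acting through $\psi$.

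\begin{defn}
A $\Lambda$-sublattice of a split lattice $P$ is \emph{full} if it projects onto every $P_\psi$. We denote the number of full sublattices by $c(P)$.
\end{defn}

Suppose that $\Lambda$ acts on $P$ through a finite group $A$. The central idempotents of $\Q[A]$ lie in $|A|^{-1}\Z[A]$, so every full sublattice contains $|A|P$. Thus $c(P)$ counts certain submodules of the finite module $P/|A|P$. It is at least one, since $P$ itself is full.

The projections of any lattice $M$ to the isotypic components of $M\otimes\Q$ sum to a split lattice $\widetilde M$, in which $M$ is full. We call $\widetilde M$ the \emph{split hull} of $M$.

\begin{lem}\label{lem:mass}
For every split lattice $P$,
$$\sum_{\widetilde M\cong P}\chi(\Aut M)=c(P)\prod_\psi\chi(\Aut P_\psi).$$
\end{lem}
\begin{proof}
An isomorphism of lattices extends uniquely to the split hulls. So the classes on the left are the orbits of $\Aut P=\prod\Aut P_\psi$ on the full sublattices, and the stabilizer of $M$ is $\Aut M$. Hence $\chi(\Aut M)$ is $\chi(\Aut P)$ times the length of the orbit. Sum over the orbits.
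\end{proof}

\begin{lem}\label{lem:weights}
Let $P_\psi$ have rank $k\geq1$. Then $\chi(\Aut P_\psi)=0$ except in the following cases, in all of which $P_\psi$ is free:
$$\begin{array}{c|cccc}
\text{order of }\psi&1,2&1,2&4&3,6\\
k&1&2&1&1\\ \hline
\chi(\Aut P_\psi)&\frac12&-\frac1{24}&\frac14&\frac16
\end{array}$$
\end{lem}
\begin{proof}
The group $\Aut P_\psi$ is commensurable with $U\times\SL_k(\mc O_\psi)$, where $U$ is a torsion-free subgroup of finite index in $\mc O_\psi^\times$. So its Euler characteristic vanishes unless $\mc O_\psi^\times$ is finite. That happens exactly when $\psi$ has order $1,2,3,4$ or $6$, and then $\mc O_\psi$ is a principal ideal domain.

By Harder's Gauss--Bonnet formula \cite{Harder}, for a number ring $\mc O$ and $k\geq2$ we have $\chi(\SL_k(\mc O))=0$ unless $k=2$ and $\mc O$ is totally real. The remaining values are $\chi(\GL_2(\Z))=-1/24$ and $1/|\mc O_\psi^\times|$.
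\end{proof}

\subsection{The formula and the vanishing range}

Call a family $\mm=(m_\psi)_{\psi\in\Psi}$ of non-negative integers \emph{admissible} if
\begin{enumerate}
\item $m_\psi\leq2$ when $\psi$ has order $1$ or $2$;
\item $m_\psi\leq1$ when $\psi$ has order $3$, $4$ or $6$, and $m_\psi=0$ for all other $\psi$ of order greater than $2$;
\item the character $\prod_{\psi^2=1}\psi^{m_\psi}$ is trivial.
\end{enumerate}
Put $P_\mm=\bigoplus\mc O_\psi^{m_\psi}$. Let $\omega(\mm)$ be the product, over all $\psi$ with $m_\psi\geq1$, of the values in the table of Lemma \ref{lem:weights} for $k=m_\psi$.

\begin{thm}\label{thm:sl}
For every $\Lambda$ and every $m\geq1$,
$$\chi_\Lambda(\SL_m(\Z))=2\sum_\mm\omega(\mm)\,c(P_\mm),$$
where $\mm$ runs over the admissible families with $\operatorname{rk}_\Z P_\mm=m$. Put
$$m_\Lambda=|\Lambda/4\Lambda|+|\Lambda/6\Lambda|.$$
Then $\chi_\Lambda(\SL_m(\Z))$ vanishes for $m>m_\Lambda$ and does not vanish for $m=m_\Lambda$.
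\end{thm}
\begin{proof}
Sort the terms of \eqref{eq:lattices} by their split hulls, and apply Lemmas \ref{lem:mass} and \ref{lem:weights}. We have $\det M=\det\widetilde M$, and roots of unity in imaginary quadratic fields have norm one. So the condition on the determinant is condition (3). This proves the formula.

Let $q_j=|\Lambda/j\Lambda|$, the number of characters of order dividing $j$. Conditions (1) and (2) bound the rank of $P_\mm$ by
$$2q_2+(q_4-q_2)+(q_6-q_2)=m_\Lambda.$$
Equality holds for exactly one family, in which every $m_\psi$ is maximal. This family satisfies (3), because all the exponents there equal $2$. So for $m=m_\Lambda$ the sum has a single term, and that term is non-zero.
\end{proof}

\begin{cor}\label{cor:sl}
The largest $m$ with $\chi^{E_n}(\SL_m(\Z))\neq0$ is
$$4^n+2^n\ \text{ if }p=2,\qquad3^n+1\ \text{ if }p=3,\qquad2\ \text{ if }p\geq5.$$
For $p\geq5$ we have $\chi^{E_n}(\SL_m(\Z))=\chi(\SL_m(\Z))$ for all $m$ and $n$. For $p=3$ and odd $m\leq3^n$, the invariant is positive.
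\end{cor}
\begin{proof}
Take $\Lambda=\Z_p^n$. For $p\geq5$ only the trivial character occurs in an admissible family. For $p=3$ and $m$ odd, the trivial character has multiplicity one, so every $\omega(\mm)$ is positive. Admissible families exist in this case when $(m-1)/2\leq(3^n-1)/2$.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section $t=p^n$, and $C_k$ is the cyclic group of order $k$.

\begin{ex}\label{ex:genus2}
For $g=2$, formula \eqref{eq:connected} gives the following non-zero values.
$$\begin{array}{c|cccccccccc}
A&0&C_2&C_4&C_2^2&C_8&C_3&C_5&C_6&C_{10}&C_2\times C_6\\ \hline
\chi(\Gamma_2;A)&-\frac1{240}&\frac{19}{240}&-\frac18&\frac14&\frac14&-\frac1{12}&\frac25&\frac1{12}&\frac25&\frac12
\end{array}$$
For instance, the value for $C_2$ is
$$[u^2]\bigl(\mc H_2(1+u)+\mc H_2(1-u)\bigr)=-\tfrac1{240}+\tfrac1{12}.$$
The two terms come from the hyperelliptic and the bielliptic involutions. By \eqref{eq:kernel},
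$$\chi^{E_n}(\Gamma_2)=\begin{cases}
\frac1{16}t^3-\frac1{12}t^2+\frac1{60}t&\text{if }p=2,\\[2pt]
-\frac1{24}t+\frac3{80}&\text{if }p=3,\\[2pt]
\frac1{10}t-\frac5{48}&\text{if }p=5,
\end{cases}$$
and the value is $-\frac1{240}$ at all other primes. The entries for the cyclic groups sum to $\chi_{\hat\Z}(\Gamma_2)=1$, the Euler characteristic of the coarse moduli space. The table also gives $\chi_{\hat\Z^2}(\Gamma_2)=15$.
\end{ex}

\begin{ex}
For $g=3$ we have $\chi(\Gamma_3)=\frac1{1008}$. The non-trivial abelian $2$-groups which act contribute as follows.
$$\begin{array}{c|cccccccc}
A&C_2&C_4&C_2^2&C_8&C_2\times C_4&C_2^3&C_4^2&C_2\times C_8\\ \hline
\chi(\Gamma_3;A)&\frac1{112}&\frac18&0&\frac12&-1&\frac72&1&\frac12
\end{array}$$
The values for $C_3$, $C_9$ and $C_7$ are $\frac{11}{36}$, $\frac23$ and $\frac57$. Therefore
$$\chi^{E_n}(\Gamma_3)=\begin{cases}
\frac1{24}t^4-\frac5{48}t^3+\frac14t^2-\frac1{84}t-\frac{11}{63}&\text{if }p=2,\\[2pt]
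\frac19t^2+\frac1{24}t-\frac{17}{112}&\text{if }p=3,\\[2pt]
\frac5{42}t-\frac{17}{144}&\text{if }p=7.
\end{cases}$$
These numbers are $p$-integral for $n\geq1$, as \cite[Thm.~1.1]{HP} requires.
\end{ex}

\begin{ex}
We expand Theorem \ref{thm:out} for $r=2$ and $p=2$. There are $s=t-1$ subgroups of index two in $\Lambda$. Three kinds of terms contribute to $[u^2]Z$:
\begin{itemize}
\item two invariant trees with three leaves each give $\frac5{24}+\frac12s+\frac18s^2$;
\item one tree with four leaves gives $-\frac14-\frac12s-\frac14s^2$;
\item two trees exchanged by $\Lambda$ give $\frac13s+\frac12s^2$.
\end{itemize}
The total is
$$\chi^{E_n}(\Out F_2)=\tfrac38t^2-\tfrac5{12}t.$$
The same value results from writing $\Out F_2=\GL_2(\Z)$ as an amalgam of dihedral groups of orders $8$ and $12$ along $C_2^2$. For $p=3$, expansion to order $u^4$ gives
$$\chi^{E_n}(\Out F_2)=\tfrac1{12}t-\tfrac18,\qquad\chi^{E_n}(\Out F_3)=\tfrac16t-\tfrac3{16}.$$
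\end{ex}

\begin{ex}
Let $p=3$ and $P=\Z^a\oplus\mc O_{\psi_1}\oplus\dots\oplus\mc O_{\psi_r}$, where the $\psi_i$ are linearly independent characters of order three. Choose $g_i\in\Lambda$ on which $\psi_i$ is non-trivial and all the other $\psi_j$ are trivial. A full sublattice $M$ contains $(g_i-1)M=\sqrt{-3}\,\mc O_{\psi_i}$. Since it also contains $3M$, it contains $3\Z^a$.

So the full sublattices correspond to the subspaces of $\F_3^a\oplus\F_3^r$ which project onto $\F_3^a$ and onto each of the last $r$ coordinates. By inclusion and exclusion,
$$c(P)=\sum_{j=0}^r(-1)^{r-j}\binom rj\sum_{k=0}^j\binom jk_{\!3}\,3^{ak}.$$
There are $(t-1)/2$ characters of order three in $\Psi$, and any two of them are independent. Theorem \ref{thm:sl} now gives, at every height,
$$\begin{array}{c|ccc}
m&3&4&5\\ \hline
\chi^{E_n}(\SL_m(\Z))&\frac14(t-1)&\frac1{48}(t-1)(t-6)&\frac5{96}(t-1)(t-3)
\end{array}$$
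\end{ex}

\begin{ex}
Lemma \ref{lem:stack} applies to $\Sp_4(\Z)$ acting on the Siegel half space. A principally polarized abelian surface is either the Jacobian of a curve of genus two, with the same automorphism group, or a product of two elliptic curves. So the moduli stack has two strata, namely $\mc M_2$ and the stacky symmetric square of $\mc M_{1,1}$.

Put $e=\chi_\Lambda(\SL_2(\Z))$. An action of $\Lambda$ on a pair of elliptic curves either preserves both curves or is induced from a subgroup of index two. Hence
$$\chi_\Lambda(\Sp_4(\Z))=\chi_\Lambda(\Gamma_2)+\tfrac12e^2+\tfrac12(|\Lambda/2\Lambda|-1)\,e.$$
By Theorem \ref{thm:sl}, $e$ equals $\frac14t^2-\frac13t$ for $p=2$, equals $\frac16t-\frac14$ for $p=3$, and equals $-\frac1{12}$ otherwise. With Example \ref{ex:genus2} we obtain
$$\chi^{E_n}(\Sp_4(\Z))=\begin{cases}
\frac1{32}t^4+\frac5{48}t^3-\frac{23}{72}t^2+\frac{11}{60}t&\text{if }p=2,\\[2pt]
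\frac1{72}t^2-\frac1{12}t+\frac{11}{160}&\text{if }p=3,\\[2pt]
\frac1{10}t-\frac{29}{288}&\text{if }p=5.
\end{cases}$$
The case $p=5$ agrees with \cite[Thm.~1.2]{HP}.
\end{ex}

\end{document}
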